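\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\oospt}{\overline{\operatorname{ospt}}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[The first moment inequality for overpartitions]
{A short proof of the first rank--crank moment inequality for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2013, Andrews, Chan, Kim and Osburn showed that the first positive crank moment of overpartitions exceeds the first positive rank moment. We give a short proof. Completing a square in Gauss's series of triangular numbers turns the difference of the moments into a sum of ordinary crank generating functions with positive weights. This also yields a combinatorial interpretation without signs.
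\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, called parts. Thus $3$ has the partitions
\[
3,\quad 2+1,\quad 1+1+1.
\]
Two statistics were devised to explain Ramanujan's partition congruences. The rank, due to Dyson \cite{dyson}, is obtained by subtracting the number of parts from the largest part. The crank is due to Andrews and Garvan \cite{ag}. For a partition with exactly $\omega$ ones, it equals the largest part when $\omega=0$, and the number of parts exceeding $\omega$, minus $\omega$, when $\omega>0$. The empty partition has crank $0$. For $n\neq 1$, write $M(m,n)$ for the number of partitions of $n$ with crank $m$. As usual, we put
\begin{equation}\label{convention}
M(0,1)=-1,\qquad M(\pm1,1)=1,\qquad M(m,1)=0\quad\text{for } |m|\geq 2.
\end{equation}

Moments of these statistics were introduced by Atkin and Garvan \cite{atg}. Garvan \cite{gar2} proved that the even crank moments exceed the corresponding rank moments. The odd moments vanish by symmetry, but Andrews, Chan and Kim \cite{ack} obtained an inequality in every order by summing over positive ranks and cranks only.

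This paper concerns overpartitions \cite{cl}, that is, partitions in which one is free to overline the first copy of each part size. There are eight overpartitions of $3$:
\[
3,\quad \overline{3},\quad 2+1,\quad \overline{2}+1,\quad 2+\overline{1},\quad \overline{2}+\overline{1},\quad 1+1+1,\quad \overline{1}+1+1.
\]
The rank of an overpartition ignores the overlines, while its first residual crank \cite{blo} is the crank of the partition formed by its non-overlined parts. Let $\overline{N}(m,n)$ and $\overline{M}(m,n)$ count the overpartitions of $n$ with rank $m$ and with first residual crank $m$, respectively. As in \cite{acko,blo}, convention \eqref{convention} applies when the non-overlined parts consist of a single $1$. The first positive moments are
\[
\overline{N}_1^+(n):=\sum_{m=1}^\infty m\,\overline{N}(m,n)
\qquad\text{and}\qquad
\overline{M}_1^+(n):=\sum_{m=1}^\infty m\,\overline{M}(m,n).
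\]
Our aim is a short proof of the following theorem of Andrews, Chan, Kim and Osburn \cite[Theorem 1.1]{acko}.

\begin{thm}\label{main}
If $n$ is a positive integer, then
\[
\overline{M}_1^+(n)>\overline{N}_1^+(n).
\]
\end{thm}

The proof in \cite{acko} transforms a difference of Lambert series into an alternating double sum, splits off two theta series, and sorts the remaining terms into four families, each with its own factorization. Garvan and Jennings-Shaffer \cite[Section 6]{gjs} found a second route. They identify $\overline{M}_1^+(n)-\overline{N}_1^+(n)$ as the coefficient of $z^0q^n$ in a two-variable spt-crank series. They relate this series to the rank and crank by Bailey's lemma, and prove separately that its coefficients are nonnegative.

We start, as \cite{acko} does, from the standard generating functions for the rank and crank. We then use Gauss's product for the series of triangular numbers to obtain a single identity, \eqref{key} below, from which the inequality can be read off. No grouping of terms, Bailey pair or auxiliary statistic is involved. The positivity comes from the fact that $M(m,n)$ counts partitions when $n\neq1$.

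Section 2 contains the whole proof of Theorem \ref{main}. Section 3 reads identity \eqref{key} combinatorially. In Section 4 we comment on the method and apply it to a conjecture from \cite{acko}.

\section{The proof of Theorem \ref{main}}

Let $0<|q|<1$, and write $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$ and $(a)_\infty=(a;q)_\infty$. For power series $F$ and $G$, the notation $F\succeq G$ means that $F-G$ has nonnegative coefficients. Put
\[
C_m(q):=\sum_{n=0}^\infty M(m,n)q^n
\qquad\text{and}\qquad
\oospt(n):=\overline{M}_1^+(n)-\overline{N}_1^+(n).
\]
We quote three formulas. The first is the crank generating function of Andrews and Garvan \cite{ag,gar1}: for $m\in\Z$,
\begin{equation}\label{crank}
C_m(q)=\frac{1}{(q)_\infty}\sum_{n=1}^\infty(-1)^{n+1}q^{n(n-1)/2+|m|n}(1-q^n).
\end{equation}
The second is Lovejoy's rank generating function \cite[Proposition 3.2 and its proof]{love}: for $m\geq1$,
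\begin{equation}\label{rank}
\sum_{n=0}^\infty\overline{N}(m,n)q^n=\frac{2(-q)_\infty}{(q)_\infty}\sum_{n=1}^\infty(-1)^{n+1}q^{n^2+mn}\,\frac{1-q^n}{1+q^n}.
\end{equation}
The third is Gauss's identity \cite[Chapter 2]{andrews}:
\begin{equation}\label{gauss}
\psi(q):=\sum_{k=0}^\infty q^{k(k+1)/2}=(-q)_\infty(q^2;q^2)_\infty.
\end{equation}

The starting point is taken from \cite[Proposition 2.1]{acko}, and we include its proof.

\begin{prop}\label{start}
With
\[
h(q):=\sum_{n=1}^\infty(-1)^{n+1}\frac{q^{n(n+1)/2}}{1-q^n},
\]
we have
\[
\sum_{n=1}^\infty\oospt(n)q^n=\frac{(-q)_\infty}{(q)_\infty}\bigl(h(q)-2h(q^2)\bigr).
\]
\end{prop}

\begin{proof}
The overlined parts form a partition into distinct parts, so $\sum_n\overline{M}(m,n)q^n=(-q)_\infty C_m(q)$. Now multiply \eqref{crank} and \eqref{rank} by $m$ and sum over $m\geq1$, using $\sum_{m\geq1}mq^{mn}=q^n/(1-q^n)^2$.
\end{proof}

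We shall express this series through the finite sums
\[
D_c(q):=\sum_{|m|<|c|}\bigl(|c|-|m|\bigr)C_m(q)\qquad(c\in\Z).
\]
Two elementary lemmas are needed.

\begin{lem}\label{tent}
For every integer $c$,
\[
(q)_\infty D_c(q)=\sum_{n=1}^\infty(-1)^{n+1}\frac{q^{n(n+1)/2}}{1-q^n}\bigl(q^{cn}+q^{-cn}-2\bigr).
\]
\end{lem}

\begin{proof}
We first check the standard fact that $|m|$ may be replaced by $m$ in \eqref{crank}. Let $s_m$ be the sum in \eqref{crank} after this replacement. Changing $n$ to $-n$ in $s_{-m}$ gives
\[
s_m-s_{-m}=\sum_{n\in\Z}(-1)^{n+1}q^{n(n-1)/2+mn}(1-q^n).
\]
This is zero, because for any integer $j$ the terms of $\sum_{n\in\Z}(-1)^nq^{n(n-1)/2+jn}$ cancel in pairs under $n\mapsto1-2j-n$. Hence $(q)_\infty C_m(q)=s_m$ for all $m\in\Z$. The lemma follows on taking $x=q^n$ in Fej\'er's identity
\[
\sum_{|m|<|c|}\bigl(|c|-|m|\bigr)x^m=x^{1-|c|}\left(\frac{1-x^{|c|}}{1-x}\right)^2=\frac{x\,(x^c+x^{-c}-2)}{(1-x)^2}.\qedhere
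\]
\end{proof}

\begin{lem}\label{square}
For every integer $n$,
\[
\sum_{c\in\Z}q^{2c^2+c+2cn}=q^{-n(n+1)/2}\,\psi(q).
\]
\end{lem}

\begin{proof}
With $k=2c+n$, the exponent on the left is $k(k+1)/2-n(n+1)/2$. Each triangular number arises from exactly two integers, $k$ and $-1-k$, and exactly one of them has the parity of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{tent} with $q^2$ in place of $q$, and then Lemma \ref{square} at $n$, $-n$ and $0$:
\begin{align*}
(q^2;q^2)_\infty\sum_{c\in\Z}q^{2c^2+c}D_c(q^2)
&=\sum_{n=1}^\infty(-1)^{n+1}\frac{q^{n(n+1)}}{1-q^{2n}}\sum_{c\in\Z}q^{2c^2+c}\bigl(q^{2cn}+q^{-2cn}-2\bigr)\\
&=\psi(q)\sum_{n=1}^\infty(-1)^{n+1}\frac{q^{n(n+1)/2}(1+q^n)-2q^{n(n+1)}}{1-q^{2n}}\\
&=\psi(q)\bigl(h(q)-2h(q^2)\bigr).
\end{align*}
The double sum converges absolutely, since the forms $n^2\pm2cn+2c^2$ and $n^2+2c^2$ are positive definite. Divide by $(q)_\infty(q^2;q^2)_\infty$. By \eqref{gauss} and Proposition \ref{start}, the result is
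\begin{equation}\label{key}
\sum_{n=1}^\infty\oospt(n)q^n=\sum_{c\in\Z}\ \sum_{|m|<|c|}\bigl(|c|-|m|\bigr)\,q^{2c^2+c}\,\frac{C_m(q^2)}{(q)_\infty}.
\end{equation}

The only negative value of $M(m,n)$ is $M(0,1)=-1$, and $M(0,0)=1$. Thus $C_m(q)\succeq0$ for $m\neq0$, and $C_0(q)\succeq1-q$. The latter gives
\[
\frac{C_0(q^2)}{(q)_\infty}\succeq\frac{1-q^2}{(q)_\infty}=\prod_{\substack{k\geq1\\ k\neq2}}\frac{1}{1-q^k}\succeq\frac{1}{1-q}.
\]
So every term on the right of \eqref{key} has nonnegative coefficients, and the term with $c=-1$, $m=0$ is $\succeq q/(1-q)$. Therefore $\oospt(n)\geq1$ for every $n\geq1$.
\end{proof}

The same identity also recovers \cite[Corollary 2.4]{acko}.

\begin{cor}\label{two}
The coefficient of $q^n$ in $\bigl(h(q)-2h(q^2)\bigr)/(q)_\infty$ is positive for every $n\geq1$ other than $2$ and $4$.
\end{cor}

\begin{proof}
Dividing \eqref{key} by $(-q)_\infty$ shows that the series equals
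\[
\sum_{c\in\Z}q^{2c^2+c}\frac{D_c(q^2)}{(q^2;q^2)_\infty}.
\]
Every term is $\succeq0$, since $D_c(q)\succeq|c|(1-q)$. The terms with $c=\pm1$ together are $\succeq q(1-q^4)/(q^2;q^2)_\infty\succeq q/(1-q^2)$. Since $D_{-2}=2C_0+C_1+C_{-1}\succeq2$, the term with $c=-2$ is $\succeq2q^6/(1-q^2)$.
\end{proof}

\section{A combinatorial interpretation}

In \cite[Section 3]{acko}, $\oospt(n)$ is described as a difference of two counts of strings in overpartitions, and in \cite{gjs} it is described through the spt-crank. Identity \eqref{key} gives a description that uses only the ordinary crank and has no negative terms.

A \emph{staircase} is a partition $k+(k-1)+\cdots+1$ with $k\geq0$, and $|\la|$ denotes the sum of the parts of $\la$. Let $\mathcal{T}(n)$ be the set of triples of partitions $(\delta,\mu,\la)$ such that
\begin{enumerate}
\item $\delta$ is a staircase and $|\delta|+2|\mu|+|\la|=n$;
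\item if $\mu$ is empty, then $2$ is not a part of $\la$.
\end{enumerate}
Let $w(\delta,\mu)$ be the number of odd parts of $\delta$ that exceed $2|\crank(\mu)|$, doubled when $\mu$ is the partition of $1$.

\begin{thm}\label{combo}
If $n$ is a positive integer, then
\[
\oospt(n)=\sum_{(\delta,\mu,\la)\in\mathcal{T}(n)}w(\delta,\mu).
\]
\end{thm}

\begin{proof}
Match $c\in\Z$ with the staircase having $k=2c$ if $c\geq0$, and $k=-2c-1$ if $c<0$. This is a bijection. The staircase has size $2c^2+c$ and odd parts $1,3,\ldots,2|c|-1$, of which $\max(|c|-|m|,0)$ exceed $2|m|$.

The factor $C_m(q^2)/(q)_\infty$ in \eqref{key} is the sum of $q^{2|\mu|+|\la|}$ over the pairs $(\mu,\la)$ with $|\mu|\neq1$ and $\crank(\mu)=m$, plus the extra term $M(m,1)q^2/(q)_\infty$. The extra terms for $m=\pm1$ together count twice the pairs in which $\mu$ is the partition of $1$, whose crank is $-1$. The extra term for $m=0$ removes the pairs in which $\mu$ is empty and $\la$ has a part $2$.
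\end{proof}

Table \ref{seven} lists the triples of nonzero weight for $n=7$. The weights add up to $12$, in agreement with $\overline{M}_1^+(7)=76$ and $\overline{N}_1^+(7)=64$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c}
$\delta$ & $\mu$ & choices of $\la$ & weight of each\\ \hline
$1$ & $\emptyset$ & $6$,\ \ $5+1$,\ \ $4+1+1$,\ \ $3+3$ & $1$\\
$1$ & $\emptyset$ & $3+1+1+1$,\ \ $1+1+1+1+1+1$ & $1$\\
$1$ & $2+1$ & $\emptyset$ & $1$\\
$2+1$ & $\emptyset$ & $4$,\ \ $3+1$,\ \ $1+1+1+1$ & $1$\\
$3+2+1$ & $\emptyset$ & $1$ & $2$
\end{tabular}
\medskip
\caption{The triples in $\mathcal{T}(7)$ of nonzero weight.}
\label{seven}
\end{table}

\section{Concluding Remarks}

Staircases are exactly the $2$-cores. Identity \eqref{key} was suggested by Littlewood's decomposition of a partition into its $2$-core and $2$-quotient, together with the known interpretation of $h(q)/(q)_\infty$ through Durfee squares (see \cite{ack}). Neither is needed in the proof, but they indicate that $2$ can be replaced by any integer $t\geq3$.

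It is conjectured in \cite[Section 4]{acko} that for $t\geq3$ every positive power of $q$ has a positive coefficient in
\begin{equation}\label{general}
\frac{h(q)-t\,h(q^t)}{(q)_\infty}.
\end{equation}
Kim, Kim and Seo \cite{kks} proved this for sufficiently large powers of $q$, and Xiong \cite{xiong} proved it when $t$ is a power of $2$. One exception has to be made. Since $h(q)-3h(q^3)=q+q^2-3q^3+\cdots$, the coefficient of $q^3$ vanishes for $t=3$, as can also be seen in the expansions in \cite{xiong}. The argument of Section 2 shows that there is no other exception.

\begin{prop}
Let $t\geq3$ and $n\geq1$, with $(t,n)\neq(3,3)$. Then the coefficient of $q^n$ in \eqref{general} is positive.
\end{prop}

\begin{proof}
Let $\be_1,\ldots,\be_t$ be the standard basis of $\Z^t$, let $L_s$ be the set of $\bc\in\Z^t$ with coordinate sum $s$, and put
\[
Q(\bc):=\sum_{i=1}^t\left(\frac{t\,c_i(c_i-1)}{2}+ic_i\right),
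\qquad
\Theta:=\frac{(q^t;q^t)_\infty^t}{(q)_\infty}.
\]
Jacobi's triple product \cite[Chapter 2]{andrews} states that $\sum_{c\in\Z}z^cq^{c(c-1)/2}=(q)_\infty(-z)_\infty(-q/z)_\infty$. Replace $(z,q)$ by $(zq^i,q^t)$, multiply over $1\leq i\leq t$, and use the triple product once more:
\[
\sum_{s\in\Z}z^s\sum_{\bc\in L_s}q^{Q(\bc)}=(q^t;q^t)_\infty^t(-zq)_\infty(-1/z)_\infty=\Theta\sum_{s\in\Z}z^sq^{s(s+1)/2}.
\]
(The coefficient of $z^0$ is the $t$-core identity of Garvan, Kim and Stanton \cite{gks}.) For $s\in\Z$, the shift $\bc\mapsto\bc+s\be_i$ maps $L_0$ onto $L_s$ and adds $tsc_i+ts(s-1)/2+is$ to $Q$. Hence
\[
\sum_{\bc\in L_0}q^{Q(\bc)+tsc_i}=\Theta\,q^{s(s+1)/2-ts(s-1)/2-is}.
\]
Take $s=\pm k$ with $k\geq1$ and sum over $i$. For either sign,
\[
\frac{q^{tk(k+1)/2}}{1-q^{tk}}\sum_{i=1}^t\sum_{\bc\in L_0}q^{Q(\bc)\pm tkc_i}=\Theta\,\frac{q^{k(k+1)/2}}{1-q^k}.
\]
Together with $\sum_{\bc\in L_0}q^{Q(\bc)}=\Theta$ and Lemma \ref{tent}, this yields
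\[
(q^t;q^t)_\infty\sum_{\bc\in L_0}q^{Q(\bc)}\sum_{i=1}^tD_{c_i}(q^t)=2\Theta\bigl(h(q)-t\,h(q^t)\bigr).
\]
The preceding evaluations, taken at $|q|$, show that the sums converge absolutely. Thus \eqref{general} equals
\[
\frac12\sum_{\bc\in L_0}q^{Q(\bc)}\sum_{i=1}^t\frac{D_{c_i}(q^t)}{(q^t;q^t)_\infty^{t-1}}.
\]
Since $D_c(q)\succeq|c|(1-q)$ and $t-1\geq2$, the last fraction is $\succeq|c_i|/(1-q^t)$. So all terms are $\succeq0$, and each nonzero $\bc\in L_0$ contributes positively to the coefficient of $q^{Q(\bc)+tj}$ for every $j\geq0$. Finally, $Q(\be_r-\be_t)=r$ for $1\leq r\leq t-1$, while $Q(\be_1+\be_{t-2}-\be_{t-1}-\be_t)$ equals $t$ if $t\geq4$ and $6$ if $t=3$.
\end{proof}

We do not know a bijective proof of Theorem \ref{combo}. It would also be of interest to find an identity as simple as \eqref{key} for the higher positive moments.

\end{document}
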